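# Error-Free Associative Memory at Extensive Load with Exciton-Polariton Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two layers of polariton condensates joined by a waveguide mesh were recently shown numerically to recall ten patterns on 45 pixels. We prove that in this model no real coupling matrix can make two different binary phase patterns asymptotically stable, and that a reference beam in quadrature removes the obstruction. With $N$ nodes per layer, the same mesh then stores $\alpha N$ random patterns for every $\alpha<8/(9+\chi^2)$, where $\chi$ is the ratio of polariton interactions to gain saturation. It corrects a finite fraction of arbitrarily placed errors exactly, for any propagation delay. Under weak noise the memories last for a time exponential in $N$. Training needs one unlabelled presentation of each pattern.

---

Exciton-polariton condensates combine coherent propagation with strong nonlinearity [1], which has led to their use as spin simulators [2] and reservoir computers [3]. Xu *et al.* [4] recently proposed connecting two layers of condensates through a programmable reciprocal mesh, so as to form a restricted Boltzmann machine. They trained it without supervision and demonstrated numerically the recall of ten digits on $N=45$ pixels. This leaves open whether the recalled patterns are attractors, how their number scales with $N$, and whether they survive polariton interactions.

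These questions are difficult for oscillator memories in general. Hebbian phase networks hold about $0.04N$ patterns, and recall them with errors [5,6]. Second-harmonic coupling gives error-free storage of order $N/\ln N$ patterns [7]. Larger capacities have been obtained with many-body couplings [8], or with patterns fixed by the network topology [9]. In laser networks, Miri and Menon found reciprocal Hebbian coupling to be limited to two images, and turned to nonreciprocal projection couplings [10]. Such couplings have also been studied numerically in Kuramoto networks [11]. For threshold neurons, the projection rule makes up to $N$ patterns stationary, and its basins have been examined by mean-field and numerical methods [12]. The classical rigorous results on Hebbian recall at extensive load need a small $K/N$, where $K$ is the number of patterns, and leave residual errors [13].

Here we show that the device of Ref. [4], with its real reciprocal couplings, becomes an exact memory up to $K/N=8/9$ once a reference beam is added. To our knowledge, this is the first proof that a network of pairwise coupled oscillators can store linearly many random patterns and remove linearly many errors from each. All results are analytical, and the proofs are given in the Supplemental Material (SM) below.

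The visible fields $\psi_A$ and hidden fields $\psi_B$ each have $N$ components. Every node obeys

$$
d\psi=\big[(P-1-|\psi|^2)\psi-i\chi(|\psi|^2-2r^2)\psi+F\big]dt+\sqrt{2\sigma}\,d\eta ,\tag{1}
$$

where $P$ is the non-resonant pump and the quadratures of $\eta$ are independent standard Wiener processes. The frame rotates at the frequency of a condensate of density $2r^2$. The driving fields are

$$
F_A(t)=J[\psi_B(t)+ir]+i\gamma r,\qquad F_B(t)=J^T[\psi_A(t-2\tau)-ir]-i\gamma r ,\tag{2}
$$

with $J$ real and $0<\gamma\le1$. A scalar added to a vector acts on every component. Side $B$ is read on a clock retarded by the one-way delay $\tau$, so that the round trip appears in a single term.

The terms containing $r$ in Eq. (2) describe a uniform reference beam at the frame frequency, injected at the mesh ports and at the nodes. They supply the biases of the Boltzmann machine. Removing them and setting $\chi=\tau=0$ gives the model of Ref. [4].

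We first consider that model. Call an equilibrium *binary* if its visible field is real up to a global phase, as in the $0/\pi$ encoding of Ref. [4].

**Theorem 1.** *Let $\chi=\tau=\sigma=0$ and remove the reference. For any real $J$ and any $P$, two binary equilibria without a linear instability are joined by a curve of equilibria. Up to a global phase, at most one binary visible state is therefore asymptotically stable.*

The instability of binary patterns was known for Hebbian couplings [6,7]. Theorem 1 shows that no training rule can cure it. This does not contradict the simulations of Ref. [4], which read the signs of the fields at a finite time.

The reference changes the geometry. Suppose that a visible node and its hidden partner carry the fields $r(z+i)$ and $r(z-i)$. Gain saturation pulls both densities toward $2r^2$, and

$$
(|z+i|^2-2)^2+(|z-i|^2-2)^2=2(|z|^2-1)^2+8(\operatorname{Im}z)^2 .\tag{3}
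$$

Each node alone prefers a circle, but the two circles meet only at $z=\pm1$. The pair is thus bistable without parametric driving. Encoding a spin by a phase lead or lag relative to a master laser is due to Utsunomiya *et al.* [14]. The opposite displacement of the two layers is what produces Eq. (3).

We next store patterns $\xi^1,\dots,\xi^K\in\{\pm1\}^N$. Let $\Pi$ be the orthogonal projector onto their span, and set

$$
J=\gamma\Pi,\qquad P=1-\gamma+2r^2,\qquad \Lambda=\gamma/r^2 .\tag{4}
$$

Since $J$ has norm $\gamma\le1$, a passive mesh can implement it. Large $\Lambda$ means operation near the collective threshold $P=1-\gamma$. Every binary vector $\xi$ in the span gives an exact equilibrium,

$$
\psi_A^{\xi}=r(\xi+i),\qquad \psi_B^{\xi}=r(\xi-i).\tag{5}
$$

As in Ref. [4], pixels are read as $\operatorname{sgn}\operatorname{Re}\psi_A$.

The matrix in Eq. (4) can be learned from the hidden response. Start from $J=0$ and clamp the visible layer to $r(\xi+i)$ for an example $\xi$. The hidden drive is then $\gamma r(f-i)$, with $f=J^T\xi/\gamma$. For $\Lambda>2$ and $\sigma=0$, each hidden node is a bounded planar flow of negative divergence, so it becomes stationary. Its field then determines $f_j$ through Eq. (1); for $\chi=0$, simply $f_j=-\cot\arg\psi_{B,j}$. Unless $f=\xi$, we update

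$$
J\to J+\gamma\,\frac{\xi\xi^T+ff^T-\xi f^T-f\xi^T}{\sum_j(\xi_j-f_j)^2},\tag{6}
$$

which has Hebbian and anti-Hebbian parts. If $J/\gamma$ projects onto the earlier examples, then $\xi-f$ is the component of $\xi$ orthogonal to them, and Eq. (6) is one Gram–Schmidt step. A single pass therefore gives Eq. (4) exactly, with no labels and with a passive mesh throughout. The recursion itself is classical [15], and the update is computed offline, as in Ref. [4].

For recall, a real cue $s$ is imprinted on both layers. That is, $\psi_A=r(s+i)$ for $-2\tau\le t\le0$, and $\psi_B(0)=r(s-i)$. We write $\langle a\rangle=N^{-1}\sum_ja_j$ and $\|a\|^2=\langle|a|^2\rangle$, with products of vectors taken componentwise. The distance from a memory is

$$
Y=r^{-2}\big(\|\psi_A-\psi_A^\xi\|^2+\|\psi_B-\psi_B^\xi\|^2\big),
$$

which bounds the fraction of wrong pixels. The patterns enter only through

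$$
\kappa(\rho)=\max_{|S|\le\rho N}\|\Pi_{SS}\|_{\rm op},\tag{7}
$$

where $\Pi_{SS}$ is the principal submatrix on the pixel set $S$. This is the largest share of intensity that a superposition of patterns can place on a fraction $\rho$ of the pixels.

**Theorem 2.** *Fix $\chi$ and $0<k<8/(9+\chi^2)$. There are positive constants $c$, $\Lambda_0$ and $\delta\le1$, depending only on $k$ and $\chi$, with the following property. Let $\Lambda\ge\Lambda_0$ and $\tau\ge0$, and suppose that $\kappa(\rho)\le k$ for some $0<\rho\le1$. Put $\lambda=c/(1+4\gamma\tau)$. Let $\xi$ be a binary vector in the span, and let the cue satisfy*

$$
\|s-\xi\|^2\le\frac{\delta^2\rho}{2(1+2\gamma\tau)} .
$$

*(a) If $\sigma=0$, then $Y(t)\le e^{-\lambda r^2t}$. Every pixel is correct for all $t>\ln N/(\lambda r^2)$.*

*(b) If $0<\sigma\le\lambda\delta^2\rho r^4/16$, then $Y<2\delta^2\rho$ throughout $[0,t]$, except on an event of probability at most*

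$$
(1+\lambda r^2Nt)\exp\!\big[-\lambda\delta^2\rho r^4N/(8\sigma)\big].
$$

*Outside this event, the contribution to the mean fraction of wrong pixels at time $t$ is at most $e^{-\lambda r^2t}+8\sigma/(\lambda r^4)$.*

No randomness of the patterns is assumed. For $\rho<1/N$ we have $\kappa=0$, and the proof shows that every stored pattern is asymptotically stable, however correlated the set. This includes the digits of Ref. [4]. For random patterns, we prove that $\kappa(\rho)$ is close to the load when $\rho$ is small, which gives our main result.

**Theorem 3.** *Let $0<\alpha<8/(9+\chi^2)$, and draw $K\le\alpha N$ patterns independently and uniformly. There are $p_0>0$ and $\Lambda_0$, depending only on $\alpha$ and $\chi$, such that the following holds with probability tending to one as $N\to\infty$. For all $\Lambda\ge\Lambda_0$ and $\tau\ge0$, the conclusions of Theorem 2 hold, with constants independent of $N$, for every stored pattern and every cue obtained from it by at most $p_0N/(1+2\gamma\tau)$ flips.*

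At $\chi=0$ the bound is $8/9$, four times the load $10/45$ demonstrated in Ref. [4]. Its origin is simple. The restoring coefficient of a pixel equals $2$ near the correct value and never falls below $-(1+\chi^2)/4$. At most a share $\kappa$ of the error can sit on badly displaced pixels. The net force therefore points toward the memory when $2(1-\kappa)>\kappa(1+\chi^2)/4$.

Finally, we consider the task posed in Ref. [4] of returning the closest memory. Let $O_\nu=\langle\xi^\nu s\rangle$ be the overlaps of the cue with the patterns.

**Theorem 4.** *Let $\chi=\tau=\sigma=0$ and $0<\epsilon<1$. There are $\alpha_0>0$ and $\Lambda_1$, depending only on $\epsilon$, such that for $\Lambda\ge\Lambda_1$ and $K\le\alpha_0N$ random patterns the following holds with probability tending to one. Every real cue with $\|s\|\le1$ and*

$$
|O_\mu|\ge\max_{\nu\ne\mu}|O_\nu|+\epsilon
$$

*converges to the state (5) with $\xi=\operatorname{sgn}(O_\mu)\,\xi^\mu$.*

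Flipping a fraction $p$ of $\xi^\mu$ gives $O_\mu=1-2p$. With high probability, the other overlaps are $o(1)$ for random flips and at most $2p+o(1)$ for arbitrary flips. At a sufficiently small extensive load, the network thus corrects any fraction $p<1/2$ of random errors and any fraction $p<1/4$ of adversarial errors. Both limits are optimal. A cue with random flips at $p=1/2$ carries no information, and two random patterns differ in about half their pixels. The proof reduces the dynamics to the mode competition of Haken's synergetic computer [16]. The benefit of low gain in analog memories was also noted in Ref. [17].

A reciprocal polariton mesh can therefore act as an exact associative memory of extensive capacity, in the presence of interactions and delay. The price is a reference beam, a cue written on both layers, and operation near threshold with $\sigma$ small compared with $r^4$. We have not optimized the constants, and the guaranteed radius $p_0$ is small at high load. The asymptotic results do not predict the recall accuracy at $N=45$. We also do not exclude spurious attractors outside the stated basins, or claim that $8/9$ is the largest attainable load.

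---

## Supplemental Material

### S1. Binary states without a reference

We prove Theorem 1 with an optimality certificate of the kind used for rank-two relaxations of Max-Cut [18]. Discard hidden nodes that are coupled to nothing. With $\Phi=(\psi_A,\psi_B)$, the dynamics is the gradient flow of

$$
H(\Phi)=\sum_l\Big(\tfrac14|\Phi_l|^4-\tfrac12(P-1)|\Phi_l|^2\Big)-\tfrac12\Phi^\dagger\mathcal A\Phi,\qquad \mathcal A=\begin{pmatrix}0&J\\J^T&0\end{pmatrix}.
$$

Let $\Psi$ be an equilibrium with real $\psi_A$ and a positive semidefinite Hessian. Each hidden node satisfies $(|\psi_{B,j}|^2-P+1)\psi_{B,j}=(J^T\psi_A)_j$. It is therefore real unless $|\psi_{B,j}|^2=P-1>0$.

In that exceptional case the Hessian has a zero diagonal entry in the direction $i\psi_{B,j}$. Semidefiniteness then forces the whole row to vanish. Column $j$ of $J$ would be zero, which we have excluded. Hence $\Psi$ is real.

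Put $M=\operatorname{diag}(\Psi_l^2-P+1)-\mathcal A$. Stationarity reads $M\Psi=0$. The Hessian in the imaginary directions is $M$, so $M\succeq0$. Direct expansion gives

$$
H(\Phi)-H(\Psi)=\tfrac12\Phi^\dagger M\Phi+\tfrac14\sum_l(|\Phi_l|^2-\Psi_l^2)^2 .\tag{S1}
$$

Thus $\Psi$ is a global minimum. A second real state $\Psi'$ of this kind is also a global minimum, so $M\Psi'=0$ and $|\Psi'_l|=|\Psi_l|$.

By Eq. (S1), every $\cos\theta\,\Psi+i\sin\theta\,\Psi'$ is then a global minimum, and hence an equilibrium. Unless $\psi'_A=\pm\psi_A$, this curve leaves the global phase orbits of both states. Neither state is then asymptotically stable. ∎

### S2. Recall with interactions, delay and noise

Set $v=\psi_A/r$ and $h=\psi_B/r$, and measure time in units of $r^{-2}$. The noise strength becomes $\sigma'=\sigma/r^4$. The round trip becomes $\ell=2r^2\tau$, so that $\Lambda\ell=2\gamma\tau$.

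The deviations $u=v-\xi-i$ and $w=h-\xi+i$ obey, apart from noise,

$$
\begin{aligned}
\dot u&=-\Lambda u+\Lambda\Pi w-(1+i\chi)(|v|^2-2)v,\\
\dot w&=-\Lambda w+\Lambda\Pi u_\ell-(1+i\chi)(|h|^2-2)h,
\end{aligned}\tag{S2}
$$

where $u_\ell(t)=u(t-\ell)$. Let $z=(u+w)/2$, $d=(u-w)/2$ and $\Pi^\perp=1-\Pi$. Then $Y=2\|z\|^2+2\|d\|^2$. We show that the flow points toward the memory throughout a ball, a strategy familiar from phase retrieval [19].

*One pixel.* For $|a|^2=2$, write $\bar ua=p+ip'$ and define

$$
f_a(u)=\operatorname{Re}\big[(1+i\chi)\bar u(|a+u|^2-2)(a+u)\big]=(2p+|u|^2)(p+|u|^2-\chi p').
$$

The nonlinear terms of one pixel enter $\dot Y$ through $g=f_{\xi+i}(z+d)+f_{\xi-i}(z-d)$.

Take first $d=0$, $\xi=1$ and $z=x+iy$. The two nodes have $(p,p')=(x+y,\,x-y)$ and $(x-y,\,-x-y)$. The quadratic terms proportional to $\chi$ cancel between them. The case $\xi=-1$ follows from $f_{-a}(u)=f_a(-u)$, and we obtain

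$$
g|_{d=0}=2|z|^2\big[2+\xi(3x+\chi y)+|z|^2\big]\ge2|z|^2\big(2-\Gamma|z|+|z|^2\big),\qquad\Gamma=\sqrt{9+\chi^2}.
$$

For general $d$, note that $f_a(u)$ is $|u|^4$ plus terms of degrees two and three. Also $|z+d|^4+|z-d|^4\ge2(|z|^2+|d|^2)^2$. Hence, with $C$ depending only on $\chi$,

$$
g\ge g|_{d=0}+4|z|^2|d|^2+2|d|^4-C|d|(|z|+|d|)(1+|z|+|d|).
$$

Fix $0<\beta<1/2$. By Young's inequality, the terms in $|d||z|$, $|d||z|^2$, $|d|^2|z|$ and $|d|^3$ are bounded by $2\beta|z|^2$, $2\beta|z|^4$, $4|z|^2|d|^2$ and $2|d|^4$, respectively, plus multiples of $|d|^2$. Therefore

$$
g\ge2|z|^2\big[2-\beta-\Gamma|z|+(1-\beta)|z|^2\big]-C_\beta|d|^2 .
$$

Put $\delta=\beta/\Gamma$. The bracket is at least $2-2\beta$ for $|z|\le\delta$. For all $z$, it is at least $2-2\beta-\Gamma^2/[4(1-\beta)]$.

*Sum over pixels.* Suppose that $Y\le V_0:=2\delta^2\rho$. The set $S=\{j:|z_j|>\delta\}$ then has at most $\rho N$ elements. By Eq. (7),

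$$
\|z\mathbb 1_S\|^2\le\big(\sqrt k\|z\|+\|\Pi^\perp z\|\big)^2\le(k+\beta)\|z\|^2+(1+\beta^{-1})\|\Pi^\perp z\|^2 .
$$

Since $k\Gamma^2<8$, we can choose $\beta$ so that

$$
c:=2-2\beta-\frac{\Gamma^2(k+\beta)}{4(1-\beta)}>0 .
$$

For a constant $C_1$ depending only on $k$ and $\chi$, it follows that

$$
\langle g\rangle\ge2c\|z\|^2-C_1\big(\|\Pi^\perp z\|^2+\|d\|^2\big).\tag{S3}
$$

*Delay.* Use Eq. (S2) together with $2\operatorname{Re}\langle\bar w\,\Pi u_\ell\rangle\le\|\Pi w\|^2+\|\Pi u_\ell\|^2$. This gives

$$
\begin{aligned}
\dot Y+\Lambda\big(\|\Pi u\|^2-\|\Pi u_\ell\|^2\big)&\le-2\Lambda Y+\Lambda\|\Pi(u+w)\|^2-2\langle g\rangle\\
&=-4\Lambda\big(\|\Pi^\perp z\|^2+\|d\|^2\big)-2\langle g\rangle\le-2cY .
\end{aligned}
$$

The last step holds by Eq. (S3) for $\Lambda\ge\Lambda_0:=c+C_1/2$. Define the Lyapunov–Krasovskii functional

$$
V=Y+\int_0^\ell\big[\Lambda+c(1-t'/\ell)\big]\,\|\Pi u(t-t')\|^2\,dt',
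$$

with $V=Y$ if $\ell=0$. Its kernel is at most $2\Lambda$. As long as $V\le V_0$,

$$
\dot V\le-2cY+c\|\Pi u\|^2-\frac c\ell\int_0^\ell\|\Pi u(t-t')\|^2dt'\le-\min\Big(c,\frac{c}{2\Lambda\ell}\Big)V\le-\lambda V .\tag{S4}
$$

Every initial history with $V(0)\le V_0/2$ therefore converges exponentially. For the cue of Theorem 2,

$$
V(0)\le2(1+2\gamma\tau)\|s-\xi\|^2\le V_0/2\le1 .
$$

A wrong pixel has $|u_j|\ge1$, so none remains once $Y<1/N$. This proves (a).

*Noise.* Let $T_0$ be the first time at which $V=V_0$. There are $4N$ real noise components. Before $T_0$, Itô's formula gives

$$
dV\le(-\lambda V+8\sigma')\,dt+d\mathcal M,
$$

where the martingale $\mathcal M$ has quadratic variation rate $8\sigma'Y/N$. Applying this to $e^{\lambda t}V$ yields

$$
\mathbb E[V(t)\mathbb 1_{T_0>t}]\le e^{-\lambda t}+8\sigma'/\lambda .
$$

Now let $\theta=\lambda/(8\sigma')$ and $Z=e^{\theta NV}$. The drift of $Z$ is at most $\theta NZ(8\sigma'-\lambda V/2)$. This is positive only if $\theta V<2$, so it never exceeds $\lambda Ne^{2N}$. Optional stopping gives

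$$
\Pr(T_0\le t)\le e^{-\theta NV_0}\big(e^{\theta NV_0/2}+\lambda Nt\,e^{2N}\big)\le(1+\lambda Nt)\,e^{-\theta NV_0/2},
$$

because the assumption on $\sigma$ is $\theta V_0\ge4$. Restoring the units proves (b). ∎

### S3. Random patterns

**Lemma.** *If $0<\alpha<k<1$, there is $\rho>0$ such that $K\le\alpha N$ random patterns satisfy $\kappa(\rho)\le k$ with probability tending to one.*

Theorem 3 follows by choosing $k$ between $\alpha$ and $8/(9+\chi^2)$ and setting $p_0=\delta^2\rho/8$. Indeed, a fraction $p$ of flips gives $\|s-\xi\|^2=4p$.

Let $\Xi$ be the $N\times K$ pattern matrix. We use three published results, in which $C'$ and $c'$ are absolute constants.

1. For an $m\times K$ matrix of independent signs with $m\ge K$, the smallest singular value is at most $t(\sqrt m-\sqrt{K-1})$ with probability at most $(C't)^{m-K+1}+e^{-c'm}$ [20].
2. Let $X$ have independent centered entries of unit variance, with subgaussian norms bounded by an absolute constant. The Hanson–Wright inequality [21] states that
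$$\Pr(|X^TAX-\operatorname{tr}A|>t)\le2\exp[-c'\min(t^2/\|A\|_F^2,\ t/\|A\|_{\rm op})].$$
3. For $K=\lfloor\alpha N\rfloor$, the spectrum of $\Xi^T\Xi/N$ converges to the Marchenko–Pastur law, and its extreme eigenvalues converge to $(1\pm\sqrt\alpha)^2$ [22]. In particular, $\operatorname{tr}(\Xi^T\Xi)^{-1}\to\alpha/(1-\alpha)$ in probability.

*Proof.* Adding patterns or enlarging $S$ can only increase $\|\Pi_{SS}\|_{\rm op}$. We may thus take $K=\lfloor\alpha N\rfloor$ and $|S|=\lfloor\rho N\rfloor$, with $\rho\le(1-\alpha)/2$. There are at most $e^{N\rho\ln(e/\rho)}$ such sets. Let $\Xi_S$ contain the rows in $S$, and put $G=\Xi^T\Xi$ and $G_S=G-\Xi_S^T\Xi_S$.

Result 1 with $t=1/(eC')$ gives $G_S\succeq c_1N$, except with probability $2e^{-c_2N}$. Here $c_1,c_2>0$ depend only on $\alpha$. For small $\rho$, a union bound makes this hold for all $S$ with probability tending to one.

The matrix $G_S^{-1}-G^{-1}$ is then positive semidefinite, with rank at most $\rho N$ and norm at most $1/(c_1N)$. Hence $\operatorname{tr}G_S^{-1}\le\operatorname{tr}G^{-1}+\rho/c_1$.

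Fix $0<\beta<1/2$, and call $S$ *good* if

$$
G_S\succeq c_1N,\qquad\operatorname{tr}G_S^{-1}\le\frac{\alpha}{1-\alpha}+\beta .
$$

By result 3, for small $\rho$ all sets are good with probability tending to one.

Goodness depends only on the rows outside $S$. Condition on these rows, suppose that $S$ is good, and put $B=\Xi_SG_S^{-1}\Xi_S^T$. For a unit vector $a$, the vector $X=\Xi_S^Ta$ satisfies the hypotheses of result 2. Moreover, $\|G_S^{-1}\|_F^2\le1/(c_1^2N)$. Thus

$$
a^TBa\le\frac{\alpha}{1-\alpha}+2\beta ,
$$

except with probability $2e^{-c_3N}$, where $c_3>0$ depends on $\alpha$ and $\beta$ but not on $\rho$.

A $\beta$-net of the unit sphere has at most $(3/\beta)^{\rho N}$ points. The norm of $B$ is at most $(1-2\beta)^{-1}$ times the maximum of $a^TBa$ on the net. For small $\rho$, a union bound over the net and over $S$ therefore gives, with probability tending to one,

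$$
\|B\|_{\rm op}\le\frac{\alpha/(1-\alpha)+2\beta}{1-2\beta}\qquad\text{for all }S .
$$

Finally, the Woodbury identity gives $\Pi_{SS}=\Xi_SG^{-1}\Xi_S^T=B(1+B)^{-1}$. Its norm is at most $k$ if $\beta$ was chosen small enough. ∎

### S4. Recall of the nearest pattern

We prove Theorem 4 in the scaled units of Sec. S2. For $\chi=\tau=\sigma=0$, the relation $h=\bar v$ is preserved. Write $v=x+i(1+y)$ with real vectors $x$ and $y$, and put $n=|v|^2$ and $\zeta=2y+y^2$. Then

$$
\dot x=-\Lambda\Pi^\perp x+(1-x^2-\zeta)x,\qquad \dot y=-\Lambda(1+\Pi)y+(2-n)(1+y),\tag{S5}
$$

with $x(0)=s$ and $y(0)=0$. By the symmetry $x\to-x$, we may assume $O_\mu>0$. Below, $C$ denotes absolute constants, and $C_\epsilon$ denotes constants depending only on $\epsilon$.

*A priori bounds.* Let $U=\|x\|^2+\|y\|^2$. Since $|1+y|\le\sqrt n$, we have $(2-n)(n-1-y)\le C-n^2/2$. Equation (S5) then gives

$$
\dot U+2\Lambda\big(\|\Pi^\perp x\|^2+\|y\|^2\big)+\langle n^2\rangle\le C .
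$$

Also $U\le\langle n^2\rangle+3$. Consequently, for every $T\ge1$,

$$
U\le C,\qquad\int_0^T\Big[\Lambda\big(\|\Pi^\perp x\|^2+\|y\|^2\big)+\langle n^2\rangle\Big]dt\le CT .\tag{S6}
$$

*Uniform averages.* Let $[\cdot]_L$ denote clipping to $[-L,L]$, with $L\ge1$. For $m\in\mathbb R^K$ with Euclidean norm $|m|$, put $X=\sum_\nu m_\nu e_\nu$, where the $e_\nu$ are independent random signs. Then

$$
\mathbb E\,e_\nu X^3=3|m|^2m_\nu-2m_\nu^3,\qquad\mathbb EX^4=3|m|^4-2\sum_\nu m_\nu^4,\qquad\mathbb EX^6\le15|m|^6 .
$$

Fix $L$ and $0<\beta<1/2$. If $\alpha_0$ is small enough, then with probability tending to one we have $\|\Xi^T\Xi/N-1\|_{\rm op}\le\beta$ and

$$
\big|\langle\xi^\nu[\Xi m]_L^3\rangle-\mathbb E\,e_\nu[X]_L^3\big|\le\beta,\qquad\big|\langle[\Xi m]_L^4\rangle-\mathbb E[X]_L^4\big|\le\beta\tag{S7}
$$

for all $\nu$ and all $|m|\le C$.

The operator bound follows from result 3. For fixed $m$ and $\nu$, Hoeffding's inequality bounds the probability of a deviation $\beta/2$ in either average by $2e^{-N\beta^2/(8L^8)}$. Both differences in Eq. (S7) are $12L^3$-Lipschitz in $m$. It thus suffices to check a net of $(CL^3/\beta)^K$ points, and the union bound succeeds for small $\alpha_0$. The rest of the proof is deterministic and holds for all cues at once.

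*Equations for the overlaps.* Let $m_\nu=\langle\xi^\nu x\rangle$ and $q=\|x\|^2$, so that $|m|\le C$. Since $\Pi x=\Xi(\Xi^T\Xi/N)^{-1}m$, both $\|x-\Xi m\|$ and $\big|q-|m|^2\big|$ are at most $C(\|\Pi^\perp x\|+\beta)$. Equation (S5) gives

$$
\dot m_\nu=m_\nu-\langle\xi^\nu x^3\rangle-\langle\xi^\nu\zeta x\rangle,\qquad\tfrac12\dot q\le q-\langle x^4\rangle-\langle\zeta x^2\rangle .
$$

We use the pointwise bounds

$$
|\zeta x|\le|y|(n+1),\quad-\zeta x^2\le2|y|n,\quad\big|x^3-[x]_L^3\big|\le n^2/L,\quad x^4\ge[x]_L^4 .
$$

In the clipped averages, replace $x$ by $\Xi m$ using the Lipschitz bound, and apply Eq. (S7). Removing the clipping from the moments of $X$ costs at most $C/L$. The result is

$$
\big|\dot m_\nu-m_\nu(1-3q+2m_\nu^2)\big|\le E,\quad\dot q\le2q(1-3q)+4\sum_\nu m_\nu^4+E,\quad\big|q-|m|^2\big|\le E,\tag{S8}
$$

where

$$
E=C\Big[\frac{1+\langle n^2\rangle}{L}+L^3\big(\|\Pi^\perp x\|+\beta\big)+\|y\|\big(1+\langle n^2\rangle\big)^{1/2}\Big].
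$$

By Eq. (S6) and the Cauchy–Schwarz inequality,

$$
I:=\int_0^TE\,dt\le CT\big[L^{-1}+L^3(\Lambda^{-1/2}+\beta)\big].
$$

For any fixed $T$, we can make $I$ arbitrarily small by choosing first $L$, and then $\beta$ and $\Lambda_1$.

*Competition.* Put $a=m_\mu$, $b=\max_{\nu\ne\mu}|m_\nu|$ and $R=q-a^2=\|x-a\xi^\mu\|^2$. Since $\sum_{\nu\ne\mu}m_\nu^4\le b^2(R+E)$, Eq. (S8) gives, at almost every time,

$$
\dot b\le b(1-3q+2b^2)+E,\qquad\dot R\le2R(1-3q+2b^2)+CE .
$$

The common saturation factor $1-3q$ cancels in the ratios $\vartheta=b/a$ and $Q=R/a^2$. Consider the region

$$
a>\epsilon/4,\qquad\vartheta<1-\epsilon/2,\qquad Q<\epsilon^{-2}.
$$

Within it,

$$
\begin{aligned}
\dot\vartheta&\le-2a^2\vartheta(1-\vartheta^2)+C_\epsilon E,\\
\dot Q&\le-4a^2(1-\vartheta^2)Q+C_\epsilon E,\\
\big|\dot a-a[1-(1+3Q)a^2]\big|&\le E .
\end{aligned}\tag{S9}
$$

Initially $\epsilon\le a\le1$, $\vartheta\le1-\epsilon$ and $Q\le\epsilon^{-2}-1$. By Eq. (S9), neither $\vartheta$ nor $Q$ can rise by more than $C_\epsilon I$. Also $\dot a\ge-E$ whenever $a\le\epsilon/2$, so $a\ge\epsilon/2-I$. For small $I$, the trajectory therefore stays in the region up to time $T$.

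In this region $4a^2(1-\vartheta^2)\ge\epsilon^3/8$, and hence

$$
Q\le\epsilon^{-2}e^{-\epsilon^3t/8}+C_\epsilon I,\qquad\frac{d}{dt}|a-1|\le-\frac\epsilon4|a-1|+CQ+E .
$$

Integrating the second inequality, we find

$$
\|x-\xi^\mu\|^2=a^2Q+(a-1)^2\le C_\epsilon\big(e^{-\epsilon^3t/8}+I\big),\qquad t\le T .
$$

By Eq. (S6), there is a time in $[T-1,T]$ at which $\|y\|^2\le CT/\Lambda$.

Take $\delta$ and $\Lambda_0$ from Theorem 2 with $k=1/2$ and $\chi=0$. Take $\rho$ from the Lemma with $\alpha=1/4$ and $k=1/2$. Choose $T$ large, then $L$, then $\beta$ and $\Lambda_1\ge\Lambda_0$, and finally $\alpha_0\le1/4$. These choices depend only on $\epsilon$, and they ensure that at the time just found

$$
Y=2\|x-\xi^\mu\|^2+2\|y\|^2\le\delta^2\rho .
$$

From then on, Eq. (S4) gives exponential convergence to the memory. ∎
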